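# Nearly Tight Space Bounds for Dynamic $k$-Means Coresets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct $k$-means coresets in one pass over a stream of insertions and deletions that leaves at most $n$ points of $[\Delta]^d$. Let $\Gamma=k\epsilon^{-2}\min\{\sqrt k,\epsilon^{-2},d\}$. We find an $\epsilon$-coreset of $\tilde O(\Gamma)$ input points using $\tilde O(\Gamma d\log\Delta\log(n\Delta))$ bits, and show that in high dimension this is optimal in every parameter. If the coreset may use other grid points, then $\tilde O(\epsilon^{-\eta}\Gamma d\log(n\Delta))$ bits suffice for any fixed $\eta>0$, which is optimal for small constant $\epsilon$. Bounds and optimality are up to powers of $\log(kd\epsilon^{-1}\log\Delta)$.

## 1 Introduction

In $k$-means clustering one seeks a set $Z$ of $k$ centers minimizing $\mathrm{cost}(Q,Z)=\sum_{q\in Q}\mathrm{dist}^2(q,Z)$. When the dataset $Q$ is too large to store, the usual substitute is an *$\epsilon$-coreset*, a small weighted set that preserves the cost of every $Z$ within a factor $1\pm\epsilon$.

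We consider dynamic streams [Ind04], which both insert and delete points of $[\Delta]^d$. Hu, Song, Yang and Zhong [HSYZ18] gave the first $k$-means algorithm in this model with space nearly linear in $k$ and polynomial in $d$. Their analysis yields $\tilde O(k\epsilon^{-6}d^{18}\log^{11}\Delta)$ bits. We ask for the correct dependence on all the parameters.

### 1.1 Our Results

Let $n\le\Delta^d$ be a known bound on the final size of $Q$. Throughout,
$$L=\log\Delta,\qquad w=\log(n\Delta),\qquad \Gamma=k\epsilon^{-2}\min\{\sqrt k,\ \epsilon^{-2},\ d\}.$$
The symbols $\tilde O$ and $\tilde\Omega$ hide powers of $\log(kdL/\epsilon)$ only.

**Theorem 1 (Main theorem).** *Let $\epsilon\in(0,1/2)$ and fix $\eta>0$. There are one-pass dynamic streaming algorithms that, with probability at least $0.9$, output an $\epsilon$-coreset of $\tilde O(\Gamma)$ positively weighted points, using*

*(a) $\tilde O(\Gamma dLw)$ bits, with all coreset points in $Q$;*

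*(b) $\tilde O(\epsilon^{-\eta}\Gamma dw)$ bits, with all coreset points in $[\Delta]^d$.*

*Each update takes $\mathrm{poly}(k,d,L,1/\epsilon)$ time.*

**Theorem 2 (Lower bounds).** *There is a constant $c$ such that the following holds when $\epsilon\le1/c$, $k\ge3$, $d\ge2$ and $n,\Delta\ge(kdL/\epsilon)^c$. Suppose a one-pass dynamic streaming algorithm outputs an $\epsilon$-coreset with probability at least $0.9$.*

*(a) If its coreset points lie in $Q$ and $d\ge k\ge c\log(1/\epsilon)$, it uses $\tilde\Omega(\Gamma dLw)$ bits.*

*(b) In any case, it uses $\tilde\Omega(k\min\{\epsilon^{-2},d\}\,dw)$ bits.*

The setting of [HSYZ18] is $n=\Delta^d$. There the bounds compare as follows.

| | Space in bits | Coreset size |
|---|---|---|
| [HSYZ18] | $\tilde O(k\epsilon^{-6}d^{18}L^{11})$ | $\tilde O(k\epsilon^{-2}d^4L^2)$ |
| Theorem 1(a) | $\tilde O(\Gamma d^2L^2)$ | $\tilde O(\Gamma)$ |
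| Theorem 1(b) | $\tilde O(\epsilon^{-\eta}\Gamma d^2L)$ | $\tilde O(\Gamma)$ |

For constant $\epsilon$, Theorem 1(b) uses $\tilde O(kd)$ words of $w$ bits. To our knowledge, it is the first one-pass coreset algorithm with deletions whose number of words is sublogarithmic in $n\Delta$.

The results have three limitations. The bounds in parts (b) differ by a power of $1/\epsilon$. As in the model of [HSYZ18], the final dataset is a set, and our proof uses this. Finally, the decoding after the stream uses exhaustive search, which the model does not charge for.

### 1.2 Our Techniques

As in [HSYZ18], we sample a point according to the scale at which its neighborhood becomes heavy. That paper keeps a separate structure for every grid level and every guess of the optimal cost. Our sketches serve all levels and all guesses at once.

To merge the guesses we use precision sampling [AKO11, JST11]. Each point gets a random priority $u\in(0,1]$ and adds $(g^2/u)^{\alpha/2}$ to its cell of side $g$. A guess then only sets a threshold for the decoder.

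Merging the levels is the main new step. Every center lies in heavy cells at many levels, so the vector of cell values can have about $kL$ large entries. We replace the indicator of each cell by a smooth bump. The contribution of a point to *all* levels is then approximated by one Taylor polynomial at a nearby center. When $\alpha$ is not an integer, the remainders decay geometrically towards both coarse and fine levels. So the vector is close to a subspace of dimension $\tilde O(k)$, and we recover it from $\tilde O(k)$ measurements. A larger $\alpha$ separates sampled points more sharply from the noise, which lets us locate them to relative precision $\epsilon$ at a cost factor of $\epsilon^{-2/\alpha}$.

All grids live in dimension $O(\log(kdL/\epsilon))$. We show that the points harmed by so strong a projection have negligible total sensitivity.

### 1.3 Related Work

Frahling and Sohler [FS05] built dynamic coresets in space exponential in $d$. Polynomial dependence was obtained for $k$-median in [BFL+17] and for $k$-means in [HSYZ18]. Recent work [GJK+26] still quotes these $k\cdot\mathrm{poly}(dL/\epsilon)$ bounds.

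For insertion-only streams, $\tilde O(kd\epsilon^{-4})$ words suffice [CWZ23, CWWZ25]. With deletions, Cohen-Addad, Woodruff and Zhou [CWZ23] use *two* passes and $\tilde O(\epsilon^{-2})\,\mathrm{poly}(k,d,\log w)$ words. They also prove one-pass bounds of $\Omega(\log^2n)$ bits, either for $d=\Omega(\log n)$ or for algorithms that sample input points. Neither conflicts with Theorem 1(b).

Offline, coresets of size $\tilde O(\Gamma)$ are known [CLSS22, CLS+22, BCP+24], and this size is optimal in high dimension [HLW24, HHLX26]. We need a version that tolerates oversampling and limited independence. We prove it using the chaining and the near/far case distinction from that literature. Our lower bounds lift the offline instances of [HHLX26] and [ZTHH24] by the layering used in augmented-indexing arguments (see [JST11]).

Our recovery lemma is closest to sparse recovery under the earth mover distance [IP11, BIP+16], and its coarse-to-fine decoding follows [BIP+16]. The Taylor estimate is the classical one behind multiscale descriptions of Hölder functions.

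## 2 Preliminaries

**Notation.** We write $\|\cdot\|$ and $\mathrm{dist}$ for Euclidean norm and distance, and $\mathrm{dist}_\infty$ for $\ell_\infty$ distance. The optimal cost is $\mathsf{OPT}$, and $z_q$ is the center serving $q$ in a fixed optimal solution.

Fix $\alpha\in\{5/2,7/2,\dots\}$ with $2/\alpha\le\eta$. Constants may depend on $\alpha$, and $c_0,c_1,\dots$ denote sufficiently large constants. Put
$$\nu=100kdw/\epsilon,\qquad t=\lceil c_0\log\nu\rceil,$$
so that $\tilde O$ hides $t^{O(1)}$. *With high probability* (w.h.p.) means with probability $1-e^{-\Omega(t)}$, which permits union bounds over $\nu^{O(1)}$ events.

Let $U=\Theta((n\Delta\nu)^2)$ be a power of two. Let $N$ be a power of $16$ that is a sufficiently large constant power of $U$. Thus $\log N=\tilde O(w)$.

**The dynamic streaming model.** The stream inserts and deletes points of $[\Delta]^d$, and ends with a set $Q$ of at most $n$ distinct points. Space is the number of bits kept during the stream, including random seeds. An *$\epsilon$-coreset* is a positively weighted set $S$ of points of $[\Delta]^d$ with $\mathrm{cost}(S,Z)=(1\pm\epsilon)\mathrm{cost}(Q,Z)$ for all $Z\subset\mathbb R^d$ of size $k$.

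**Limited independence.** We first apply a universal hash into $[n^22^t]$, which is injective on $Q$ w.h.p. After this, a hash function that is $\lambda$-wise independent on $Q$ takes $\tilde O(\lambda w)$ bits. The first bound below is from [SSS95]. The second follows from Bernstein's bound on the $\lambda$-th moment.

**Lemma 3.** *Let $X$ be a sum of $\lambda$-wise independent variables.*

*(a) If they lie in $[0,1]$ and $x\ge2\lambda$, then $\Pr[X\ge x]\le(2\mathbf EX/x)^\lambda$.*

*(b) If they have mean zero and magnitude at most $b$, and $\lambda$ is even, then $|X|=O(\sqrt{\lambda\mathbf{Var}X}+\lambda b)$ except with probability $e^{-\lambda}$.*

*Priorities* $u_q$ are uniform on $\{1/U,2/U,\dots,1\}$ and at least $4t$-wise independent. Let $\mathrm{cap}(x)=\min\{1,x\}^{\alpha/2}$. Integration gives
$$\mathbf E\,\mathrm{cap}(x/u_q)\le5x.\tag{1}$$
By Lemma 3(a), fixed numbers $x_q\ge0$ therefore satisfy, w.h.p.,
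$$\sum_q\mathrm{cap}(x_q/u_q)=O\Big(t+\sum_qx_q\Big).\tag{2}$$

Dividing $\epsilon$ by a power of $t$ changes none of our upper bounds. In proving Theorem 1 we may thus assume $\epsilon\le1/(8t)$ and aim for error $\tilde O(\epsilon)$.

## 3 An Offline Sampling Procedure

Assume $|Q|>k$, so that $\mathsf{OPT}\ge1/2$. A guess $\theta\le nd\Delta^2$ is *admissible* if $\mathsf{OPT}\le4k\theta$. We fix an admissible guess until the final algorithm. The lemmas of this section are proved in Appendix A.

### 3.1 Radii and Anchors

Let $Q(p,\rho)=\{q\in Q:\|q-p\|\le\rho\}$. Following [MP03, BCIS05], define for $p\in Q$
$$\rho_p=\min\{\rho:\ \rho^2|Q(p,\rho)|\ge\theta\}.$$
Note that $\rho_p^2\ge\theta/n$.

**Lemma 4.**

*(a) $\sum_p\rho_p^2=O(k\theta)$.*

*(b) For all $Z$, $\ \mathrm{dist}^2(p,Z)\le(2\rho_p^2/\theta)\big(\mathrm{cost}(Q(p,\rho_p),Z)+\theta\big)$.*

*(c) There are at most $5k$ anchors $a\in Q$ with disjoint sets $Q(a,\rho_a)$, and a partition of $Q$ into sets $Q_a$, such that $\rho_a\le\rho_p$ and $\|p-a\|\le4\rho_p$ for $p\in Q_a$.*

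### 3.2 Coreset Construction

The streaming algorithm will only find estimates $r_p>0$ with
$$\sum_{p\in Q}r_p^2=\tilde O(k\theta),\qquad\sum_{p\in Q:\ r_p<\rho_p/100}\rho_p^2\le e^{-\Omega(t)}\theta.\tag{3}$$
It may also see the sampled points inexactly.

**Theorem 5.** *There is $M=\tilde O(\Gamma/k)$ with the following property. Fix $r_p$ satisfying (3), put $m_p=Mr_p^2/\theta$, and draw $kM$-wise independent priorities. Let*
$$S^-=\{p\in Q:u_p\le m_p\},\qquad S^+=\{p\in Q:u_p\le(1+5\epsilon)m_p\}.$$
*Form $S$ from any set between $S^-$ and $S^+$ by moving each $p$ at most $2\epsilon r_p$ and giving it weight $(1\pm5\epsilon)/\min\{1,m_p\}$. W.h.p., every such $S$ has $\tilde O(\Gamma)$ points and satisfies, for all $Z$,*
$$|\mathrm{cost}(S,Z)-\mathrm{cost}(Q,Z)|\le\tilde O(\epsilon)\,(\mathrm{cost}(Q,Z)+k\theta).$$

### 3.3 Analysis

**Lemma 6.** *There is $M_0=\tilde O(\Gamma/k)$ with the following property. Let $\delta_p$ be $kM_0$-wise independent indicators with means $\pi_p\ge\min\{1,M_0\rho_p^2/\theta\}$. Then w.h.p., for all $Z$,*
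$$\Big|\sum_p(\delta_p/\pi_p-1)\,\mathrm{dist}^2(p,Z)\Big|\le O(t\epsilon)\,(\mathrm{cost}(Q,Z)+k\theta).$$

**Proof of Theorem 5.** Take $M=10^5M_0$. By (3) and Lemma 3(a), $|S^+|=\tilde O(kM)$.

Call $p$ *bad* if $r_p<\rho_p/100$. By (3) and Markov's inequality, w.h.p. the sum of $\rho_p^2$ over bad points is at most $\epsilon\theta$, both in $Q$ and in the weighted set $S^+$. By Lemma 4(b), bad points contribute $O(\epsilon)(\mathrm{cost}(Q,Z)+\theta)$ to either cost.

Every other point has $m_p\ge10M_0\rho_p^2/\theta\ge1/n$. It lies in each of $S^-$ and $S^+$ with probability $(1\pm O(\epsilon))\min\{1,m_p\}$, and surely if $m_p\ge1$. Apply Lemma 6 to both sets, taking $\pi_p=1$ at bad points. Since costs are nonnegative, the claim follows for every intermediate set before its points are moved.

The weighted sum of squared displacements is
$$O(\epsilon^2)\Big(\sum_pr_p^2+|S^+|\theta/M\Big)=\tilde O(\epsilon^2k\theta).$$
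By Minkowski's inequality, moving the points changes $\sqrt{\mathrm{cost}(S,Z)}$ by $\tilde O(\epsilon\sqrt{k\theta})$, which gives the claim. ∎

## 4 Coreset Construction over a Dynamic Stream

The lemmas of this section are proved in Appendix B.

**Smooth grids.** For each power of four $g\in[N^{-2},N]$ and each integer $0\le j<2t$, tile $\mathbb R^t$ by half-open cubes of side $g$ with a vertex at $\frac{gj}{2t}(1,\dots,1)$. The cubes meeting $[-2N,2N]^t$ are the *cells*, and $g_C$ is the side of cell $C$.

A point of $C$ is *deep* in $C$ if it is at least $g_C/(4t)$ from the boundary. Each coordinate rules out at most one shift $j$. Hence every point of $[-2N,2N]^t$ is deep in some cell of each side length. This is the shifting argument of [Cha98].

Fix a rational piecewise polynomial $\chi:\mathbb R\to[0,1]$ of constant degree that vanishes outside $(0,1)$ and equals $1$ on $[\frac1{8t},1-\frac1{8t}]$. Choose it with $\lceil\alpha\rceil$ continuous derivatives, all bounded by $t^{O(1)}$. For a cell $C$ with lowest corner $o$, put $\bar y=(y-o)/g_C$ and define
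$$\psi_C(y)=\prod_{i=1}^t\chi(\bar y_i),\qquad\phi_{C,0}(y)=g_C^\alpha\psi_C(y),\qquad\phi_{C,i}(y)=\bar y_i\,\phi_{C,0}(y)\quad(i\in[t]).$$
Let $\phi(y)$ be the vector of all these features. We have $0\le\phi_{C,i}\le\phi_{C,0}$. If $y$ is deep in $C$, then $\psi_C=1$ within $\ell_\infty$ distance $g_C/(8t)$ of $y$.

For a set $A\subset\mathbb R^t$, let $V_A$ be the span of the partial derivatives of $\phi$ of orders $0,\dots,\lfloor\alpha\rfloor$ at the points of $A$. It has dimension $\tilde O(|A|)$, and its vectors vanish on cells disjoint from $A$.

**Lemma 7.** *There is $\kappa=t^{O(1)}$ such that for all $y,z$, some $v\in V_{\{z\}}$ has $\|\phi(y)-v\|_1\le\kappa\|y-z\|_\infty^\alpha$.*

**The recovery data structure.** Consider a vector $x=\sum_q\xi_q\phi(y_q)$. Here the $y_q$ are integer points of $[-N,N]^t$, and the $\xi_q$ are positive multiples of $1/N$ with sum at most $N$.

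**Lemma 8.** *For $s\le2^{O(t)}$ there is a linear sketch $\mathrm{Sketch}(s)$ of $x$, using $\tilde O(sw)$ bits, with the following guarantee for each fixed $\tau\ge1/N$. If some set $A^*$ of at most $s$ points satisfies $\sum_q\xi_q\,\mathrm{dist}_\infty(y_q,A^*)^\alpha\le s\tau$, then w.h.p. the decoder, given $\tau$, returns $\hat x$ with $\|\hat x-x\|_\infty\le\tau$.*

**Estimating the radii.** Let $\Pi$ be a $(t-1)\times d$ matrix of independent signs. Let $H$ consist of $d$ columns of a Hadamard matrix of order $d'\in[d,2d)$, each multiplied by an independent sign. Then $\|Hv\|^2=d'\|v\|^2$. The *views* of a point $q$ are
$$y^0(q)=(\Pi q,0),\qquad y^j(q)=(\Pi q,(Hq)_j)\quad(j\in[d']).$$
Let $\xi(u)$ be $u^{-\alpha/2}$ rounded down to a multiple of $1/U$, and write $\xi_q=\xi(u_q)$.

> **Algorithm 1 (Radius estimation).**
>
> *During the stream.* For each of $t$ independent priority functions, keep $\mathrm{Sketch}(c_1t^2k)$ of $\sum_{q\in Q}\xi_q\phi(y^0(q))$.
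>
> *Given $\theta$.* Decode with $\tau=\theta^{\alpha/2}$. Mark $C$ *heavy* if $\hat x_{C,0}\ge2\tau$ in all $t$ copies. For every $p\in[\Delta]^d$ define
> $$r_p=\min_{C\text{ heavy}}\big(g_C+\mathrm{dist}_\infty(y^0(p),C)\big),\qquad m_p=Mr_p^2/\theta.$$

By definition, $|r_p-r_q|\le\|\Pi(p-q)\|_\infty$.

**Lemma 9.** *W.h.p., (3) holds, and every $p\in[\Delta]^d$ satisfies $r_p^2\ge\theta/(100n)$ and the following. If $m\ge1$ points $q\in Q$ have $\|\Pi(q-p)\|_\infty\le\varrho$, then*
$$r_p=O(t)\big(\varrho+\sqrt{\theta/m}\big).\tag{4}$$

**Sampling over the stream.** In view $j$, call a cell $C$ *light* if it contains $y^j(p)$ for some $p\in[\Delta]^d$ with $g_C\le r_p/(c_2t)$. A *home* of $p$ is a cell of the largest side at most $r_p/(c_2t)$ in which $y^j(p)$ is deep. Homes are light, and they exist by Lemma 9 and the choice of $N$.

A *channel* is a view together with a subset of $Q$.

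- For Theorem 1(a), set $\zeta=1$. For each of the $d\lceil L\rceil$ bit positions and each bit value, one channel is view $0$ restricted to the points having that bit.
- For Theorem 1(b), set $\zeta=\epsilon$. The channels are the views $1,\dots,d'$ of all of $Q$.

Let $B=\lceil c_3t^2M\zeta^{-2/\alpha}\rceil$. Draw fresh $kM$-wise independent priorities and pairwise independent *labels* $\ell(q)\in[2^{c_4t}]$. Independently, draw $c_5t$ pairwise independent maps $h$ from labels to $[B]$.

> **Algorithm 2 (Sampling).**
>
> *During the stream.* For each channel, with view $y$, and each $h$, keep $\mathrm{Sketch}(c_1t^2kB)$ of
> $$\sum_{q\text{ in the channel}}\xi_q\,\phi\big(y(q)+h(\ell(q))\sqrt N\,e_1\big).$$
>
> *Given $\theta$.* Put $\sigma=10^4\theta/B$ and decode with $\tau=\sigma^{\alpha/2}$. For a channel, a label $l$ and a light cell $C$, the *estimate* of feature $(C,i)$ is the median over $h$ of the decoded feature $(C+h(l)\sqrt Ne_1,\,i)$. Process each label as follows.
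>
> (a) A channel *fires* if one of its estimates exceeds $3\tau$. If exactly one channel fires at each bit position, let $p$ be the point so spelled. Keep it if $u_p\le m_p$.
>
> (b) Search for $\hat p\in[\Delta]^d$ and a priority value $\hat u\le m_{\hat p}$ such that, in every view $j\in[d']$, the vector $\xi(\hat u)\phi(y^j(\hat p))$ matches all estimates within $3\tau$. If there is a solution, keep one such $\hat p$.
>
> Output the set $S_\theta$ of kept points, giving a kept point $p$ the weight $1/\min\{1,m_p\}$.

**Lemma 10.** *W.h.p. there is a set $F$ with $S^-\subseteq F\subseteq Q$, whose points have distinct labels, such that the following holds for every channel and label $l$. If the channel contains a point $p\in F$ with label $l$, each estimate is within $3\tau$ of the corresponding entry of $\xi_p\phi(y(p))$. Otherwise each estimate is within $3\tau$ of zero.*

**Lemma 11.** *On this event, $S_\theta$ has the form required by Theorem 5. In variant (a), its point set is exactly $S^-$.*

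**The final algorithm.** The sketches do not depend on $\theta$. Besides them, we store $|Q|$ and the first $k$ power sums of the points, viewed as distinct elements of a prime field of size $O(\Delta^d)$. If $|Q|\le k$, these determine $Q$, which we output. Otherwise we start at $\theta=nd\Delta^2$ and halve $\theta$ repeatedly. We output the first $S_\theta$ whose optimal cost is at least $k\theta$, and fail if $\theta$ drops below $1/(8k)$.

**Proof of Theorem 1.** Rescale $\epsilon$ as in Section 2. By Theorem 5, Lemmas 9–11 and a union bound, w.h.p. every admissible guess in the sequence gives $|S_\theta|=\tilde O(\Gamma)$ and error at most $\frac\epsilon4(\mathrm{cost}(Q,Z)+k\theta)$.

The first guess with $\mathsf{OPT}\ge2k\theta$ is admissible and passes the test, so we stop at an admissible guess. At that guess $k\theta\le\frac98\mathsf{OPT}+\frac18k\theta$. Hence $k\theta\le\frac97\mathsf{OPT}$, and $S_\theta$ is an $\epsilon$-coreset.

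Each channel takes $\tilde O(kBw)=\tilde O(\zeta^{-2/\alpha}\Gamma w)$ bits. There are $O(dL)$ channels in (a) and $O(d)$ in (b). Everything else takes $\tilde O(\Gamma w+kdL)$ bits. A point has $\tilde O(w)$ nonzero features, so updates take polynomial time. ∎

## 5 Lower Bounds

We stack $\tilde\Omega(w)$ hard instances so that each dominates those below it. Deletions then expose them one at a time.

Let $b$ be an integer that is a sufficiently large constant power of $\lceil\nu\rceil$. Put
$$\beta=b^{20},\qquad I=\Big\lfloor\frac{\log\max\{n,\Delta\}}{100\log\beta}\Big\rfloor=\tilde\Omega(w),\qquad\lambda_0=\lceil\Delta^{2/3}\rceil,\qquad J=\lfloor\sqrt\Delta\rfloor.$$
If $n\ge\Delta$, set $(\mu_i,\lambda_i)=(\beta^{2i},\lambda_0)$. Otherwise set $(\mu_i,\lambda_i)=(1,\beta^i\lambda_0)$.

Take sets $X_1,\dots,X_I\subseteq[b]^d$ of size at most $b$. *Layer* $Y_i$ replaces each $x\in X_i$ by $\mu_i$ *copies*, which form a uniformly random $\mu_i$-subset of
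$$\lambda_i(x+ib^3e_1)+[J]^d.$$
All choices are independent. For large $c$, the layers are disjoint subsets of $[\Delta]^d$ with at most $n$ points in total. The next two lemmas are proved in Appendix C.

**Lemma 12.** *If $d\ge k\ge c\log(1/\epsilon)$, there is $X$ with $|X|=\tilde\Omega(\Gamma)$ such that, when all $X_i=X$, every $\epsilon$-coreset of $Y_1\cup\dots\cup Y_i$ made of input points contains layer-$i$ copies of at least half of $X$.*

**Lemma 13.** *There is a family $\mathcal F$ with $\log|\mathcal F|=\tilde\Omega(kd\min\{\epsilon^{-2},d\})$ such that, when all $X_i\in\mathcal F$, every $\epsilon$-coreset of $Y_1\cup\dots\cup Y_i$ determines $X_i$.*

**Proof of Theorem 2.** For (a), take all $X_i=X$. For (b), draw the $X_i$ independently and uniformly from $\mathcal F$. Let $\Sigma$ be the memory state after inserting all layers, and let $S_i$ be the output if the layers above $i$ are then deleted. By the chain rule and independence, the space is at least
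$$\sum_i\mathbf I(\Sigma;Y_i\mid Y_{>i},\text{coins})\ge\sum_i\mathbf I(S_i;Y_i).$$
Suppose an event has probability at least $0.9$ for the pair $(S_i,Y_i)$, but probability at most $2^{-h}$ over $Y_i$ for every fixed output. Then $\mathbf I(S_i;Y_i)\ge0.9h-1$, by data processing for relative entropy.

In (a), a fixed list of candidate copies of $|X|/2$ different points lies in $Y_i$ with probability at most $(\mu_i/J^d)^{|X|/2}$. Since $\mu_i\le\Delta^{d/50}$, Lemma 12 gives $h=\Omega(dL|X|)$. In (b), Lemma 13 gives $h=\log|\mathcal F|$. Summing over $i$ proves both parts. ∎

## 6 Conclusion

In high dimension, a dynamic $k$-means coreset made of input points costs $\tilde\Theta(\Gamma dLw)$ bits. Allowing other grid points replaces the factor $L$ by $\epsilon^{-\eta}$. It remains open to find the exact dependence on $\epsilon$ in that case, and to decode in polynomial time from sketches of the same size.

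## A Missing Details in Section 3

**Proof of Lemma 4.** (a) Take an optimal cluster with $m$ points and cost $E$. Half its points lie within $\sqrt{2E/m}$ of its center. So each of its points has
$$\rho_p\le\|p-z_p\|+\sqrt{2E/m}+\sqrt{2\theta/m}.$$
The squares sum to at most $9E+6\theta$. Now sum over the clusters.

(b) Average $\mathrm{dist}^2(p,Z)\le2\,\mathrm{dist}^2(q,Z)+2\rho_p^2$ over $q\in Q(p,\rho_p)$.

(c) Scan $Q$ by increasing $\rho_p$. If the ball of radius $2\rho_p$ around $p$ meets the corresponding ball of an earlier anchor, assign $p$ to that anchor. Otherwise make $p$ an anchor, assigned to itself. The anchors' balls are disjoint, so at most $k$ of them contain an optimal center. For every other anchor, $Q(a,\rho_a)$ contributes at least $\theta$ to $\mathsf{OPT}$, so there are at most $4k$ of these. ∎

**Proof of Lemma 6.** Write $\mathrm{err}(f)=\sum_p(\delta_p/\pi_p-1)f(p)$. Points with $\pi_p=1$ contribute nothing, and all others have $1/\pi_p\le\theta/(M_0\rho_p^2)$.

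Given $Z$, let $W$ be the least power of two that is at least $k+\mathrm{cost}(Q,Z)/\theta$. Put $D_a=\mathrm{dist}(a,Z)$, and $R_p=D_a+\rho_p$ for $p\in Q_a$. Since $\mathrm{dist}(p,Z)=D_a\pm4\rho_p$, Lemma 4 gives
$$\sum_pR_p^2=O(W\theta),\qquad\sum_aD_a^2/\rho_a^2=O(W).\tag{5}$$

*Step 1: reductions.* By Lemma 3(b) with $\lambda=2t$, w.h.p.
$$|\mathrm{err}(p\mapsto\rho_p^2)|\le k\theta,\qquad|\mathrm{err}(\mathbf 1_{Q_a})|\le\epsilon\,(|Q_a|+\theta/\rho_a^2)\quad\text{for all }a.$$
Together with (5), this has two consequences for every $Z$. First, the function equal to $D_a^2$ on each $Q_a$ has error $O(\epsilon W\theta)$. Second,
$$\sum_p(1+\delta_p/\pi_p)R_p^2=O(W\theta).\tag{6}$$
It remains to treat $f(p)=\mathrm{dist}^2(p,Z)-D_a^2$ for $p\in Q_a$, which satisfies $|f(p)|\le16\rho_pR_p$.

By Cauchy–Schwarz, $|\mathrm{err}(f)|=O(\sqrt{kW}\,\theta)$, so we may assume $W\le k/\epsilon^2$. By (6), changing $f$ by $O(\epsilon R_p^2)$ at each $p$ is harmless, so we may assume $Z\subset U^{-1}\mathbb Z^d$. We also drop centers that serve no point. Every distance between a center and an anchor can now be stored to relative error $\nu^{-O(1)}$ in $O(t)$ bits, using floating point.

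*Step 2: short descriptions of $Z$.* Fix a center $z$, an anchor $a$ and an accuracy $\gamma\in[\nu^{-O(1)},1]$. There is a random string of $\tilde O(\min\{\gamma^{-2},d\})$ bits that, for each fixed $p$, with probability $1-\epsilon/k$ determines $\|p-z\|^2$ within
$$10^{-4}\big(\gamma\|p-a\|\|z-a\|+\epsilon\|z-a\|^2\big).$$
Indeed, it suffices to store $\|z-a\|$ and to estimate $\langle p-a,z-a\rangle$. One way is to round the coordinates of the unit vector along $z-a$. The other is the sketch of [AMS99]: take a median of $O(t)$ means of $O(\gamma^{-2})$ products $\langle s,p-a\rangle\langle s,z-a\rangle$, with $4$-wise independent sign vectors $s$. Each product is unbiased and has variance at most $2\|p-a\|^2\|z-a\|^2$. The string holds the seeds and the rounded numbers $\langle s,z-a\rangle/\|z-a\|$.

For $\gamma\in[\epsilon,1]$, describe $Z$ by the shorter of the following.

1. Encode each center relative to its nearest anchor at accuracy $\epsilon$.
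2. Call $a$ *far* if $D_a>W^{1/4}\rho_a$. By (5) there are $O(\sqrt W)$ far anchors. Encode each center relative to each far anchor at accuracy $\gamma$, and relative to its nearest anchor at accuracy $\gamma W^{-1/4}$. A point $p\in Q_a$ uses the encoding relative to $a$ if $a$ is far, and the nearest-anchor encoding otherwise.

Include also the names of the anchors used and fixed roundings $\tilde D_a=(1\pm\epsilon)D_a$. The total length is
$$\tilde O\big(k\min\{\sqrt W\gamma^{-2},\ \epsilon^{-2},\ d\}\big).\tag{7}$$

Let $p\in Q_a$ and $x=\|p-z\|$. The anchor $a'$ that $p$ uses for $z$ has $\|z-a'\|\le x+4\rho_p$ and $\|p-a'\|\le2x+4\rho_p$. So the error is at most $(x+\rho_p)^2/100$, and the smallest estimate comes from a center with $x=O(R_p)$. For all such centers the error is
$$O(\gamma\rho_pR_p+\epsilon R_p^2).\tag{8}$$
In the second description this uses $\|p-a\|\le4\rho_p$ if $a$ is far, and $R_p\le2W^{1/4}\rho_p$ if it is not. Thus, for each $p$, the description determines $f(p)$ within (8) with probability $1-\epsilon$.

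*Step 3: chaining.* For $h\ge1$, let $f_h$ be this estimate of $f$ at $\gamma=2^{-h}$. Let $f_0=0$, which satisfies (8) with $\gamma=1$. Put $\tilde R_p=\tilde D_a+\rho_p$. If $2^{-h}\rho_p<\epsilon\tilde R_p$, set $g_h(p)=0$. Otherwise let $g_h(p)$ be $f_h(p)-f_{h-1}(p)$, clipped to magnitude $O(2^{-h}\rho_p\tilde R_p)$, with a constant so large that nothing is clipped when (8) holds at both levels. Only the $O(t)$ levels with $2^{-h}\ge\epsilon$ matter.

Fix $p$. With probability $1-O(t\epsilon)$, the sum $\sum_hg_h(p)$ telescopes to $f(p)\pm O(\epsilon R_p^2)$. It is always $O(R_p^2)$. Taking expectations over the descriptions,
$$f(p)=\sum_h\mathbf E\,g_h(p)\pm O(t\epsilon R_p^2).$$
By (6) and linearity, it suffices to show $|\mathrm{err}(g_h)|=O(\epsilon W\theta)$ for every possible $g_h$.

Fix $W$ and $\gamma=2^{-h}$. Each $g_h$ is determined by two descriptions. Hence there are at most $e^{\lambda/2}$ possibilities, for an even $\lambda\ge2t$ of order (7). For each of them, $\mathrm{err}(g_h)$ has variance $O(\gamma^2W\theta^2/M_0)$ by (5). Its summands are $O(\gamma^2\theta/(\epsilon M_0))$, since $\tilde R_p\le\gamma\rho_p/\epsilon$ on the support.

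As $W\ge k$, we have $\lambda\gamma^2/W=\tilde O(\min\{\sqrt k,\epsilon^{-2},d\})$. A suitable $M_0=\tilde O(\Gamma/k)$ therefore gives $\lambda\gamma^2\le\epsilon^2M_0W$ and $\lambda\le kM_0$. Lemma 3(b) bounds the error by $O(\epsilon W\theta)$ except with probability $e^{-\lambda}$. A union bound over all $g_h$ and the $O(t^2)$ pairs $(W,h)$ finishes the proof. ∎

## B Missing Details in Section 4

### B.1 The Recovery Data Structure

**Proof of Lemma 7.** Let $r=\|y-z\|_\infty$, and let $v$ be the Taylor polynomial of $\phi$ at $z$ of degree $\lfloor\alpha\rfloor$, evaluated at $y$.

Consider the features of side $g$. Any point lies in at most $2t$ cells of this side. So for $j\le\lceil\alpha\rceil$, the $j$-th derivative of these features in direction $y-z$ has $\ell_1$ norm at most $t^{O(1)}g^\alpha(r/g)^j$ everywhere.

If $g\ge r$, Taylor's theorem bounds the remainder by $t^{O(1)}g^\alpha(r/g)^{\alpha+1/2}$. If $g<r$, bounding each term separately gives $t^{O(1)}g^\alpha(r/g)^{\alpha-1/2}$. In both cases the bound equals
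$$t^{O(1)}r^\alpha\min\{r/g,\ g/r\}^{1/2}.$$
Over the powers of four, this sums to $t^{O(1)}r^\alpha$. ∎

**Proof of Lemma 8.** We may assume $A^*\subset[-N,N]^t$. Put $K=c_6\sqrt{\kappa s}$ and $P=\lceil c_7tsK\rceil$. Call the cells of side $N$ *top* cells.

For a family $\mathcal C$ of cells, let $\mathcal P(\mathcal C)$ consist of the $P^t$ points of a grid of spacing $g_C/P$ in each $C\in\mathcal C$. Let $\mathcal M(\mathcal C)$ be the union of the subspaces $V_A+\mathbb R^T$. Here $A\subseteq\mathcal P(\mathcal C)$ has at most $s$ points, and $T$ is a set of at most $K^2$ features whose cells meet $\mathcal P(\mathcal C)$.

**Claim.** *Let $R\ge K\tau$, and let $\mathcal C$ contain the top cells and all cells with $x_{C,0}\ge R$. Then (i) every cell with $x_{C,0}>R/K$ meets $\mathcal P(\mathcal C)$, and (ii) some $v\in\mathcal M(\mathcal C)$ has $\|x-v\|\le R/16$.*

Suppose points of total weight $W>0$ lie within $\ell_\infty$ distance $\varrho$ of $y\in[-2N,2N]^t$. Let $g$ be the smallest side that is at least $8t\varrho+(R/W)^{1/\alpha}$, or $g=N$ if there is none. Note that $(R/W)^{1/\alpha}\ge N^{-2}$. A cell of side $g$ in which $y$ is deep is either a top cell or has $x_{C,0}\ge Wg^\alpha\ge R$. So it belongs to $\mathcal C$, and
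$$\mathrm{dist}_\infty(y,\mathcal P(\mathcal C))\le O(t/P)\big(\varrho+(R/W)^{1/\alpha}\big).\tag{9}$$

For (i), apply (9) at the midpoint of $C$, with $\varrho=g_C$ and $W\ge R/(Kg_C^\alpha)$. The resulting distance is less than $g_C/2$.

For (ii), let $z\in A^*$ serve weight $W_z>0$. Half this weight lies within $(2s\tau/W_z)^{1/\alpha}$ of $z$. By (9), some $z'\in\mathcal P(\mathcal C)$ has $W_z\|z-z'\|_\infty^\alpha\le R/K$. The set $A$ of these points $z'$ therefore satisfies
$$\sum_q\xi_q\,\mathrm{dist}_\infty(y_q,A)^\alpha=O(sR/K).$$
By Lemma 7, some $v_0\in V_A$ has $\|x-v_0\|_1=O(\kappa sR/K)\le KR/256$.

Let $T$ be the set of features where $|x-v_0|>R/K$. Then $|T|\le K^2$. The cell of such a feature either meets $A$, or has $v_0=0$ and hence $x_{C,0}>R/K$. In both cases it meets $\mathcal P(\mathcal C)$. Correcting $v_0$ on $T$ leaves squared error at most $(R/K)(KR/256)=(R/16)^2$. This proves the claim.

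*The sketch.* Let $\mathcal C^*$ consist of the top cells and all cells with $x_{C,0}\ge\tau$. This family does not depend on the sketch's randomness. By Lemma 7, $x$ is within $\ell_1$ distance $\kappa s\tau$ of $V_{A^*}$. So at most $\kappa s$ cells with $x_{C,0}\ge\tau$ avoid $A^*$, and $|\mathcal C^*|\le2^{O(t)}$.

It follows that $\mathcal P(\mathcal C^*)$ has $2^{O(t^2)}$ points and meets $2^{O(t^2)}$ cells. Hence $\mathcal M(\mathcal C^*)$ is a union of $2^{\tilde O(s)}$ subspaces of dimension $\tilde O(s)$.

Let $G$ have $m$ rows and $O(m)$-wise independent entries $\pm m^{-1/2}$. It preserves the norm of a fixed vector within $1\pm0.1$ except with probability $2^{-\Omega(m)}$ [CW09]. Take nets in the span of $x$ with each of the subspaces above. For some $m=\tilde O(s)$, a union bound gives w.h.p.
$$\|G(x-v)\|=(1\pm\tfrac13)\|x-v\|\quad\text{for all }v\in\mathcal M(\mathcal C^*).\tag{10}$$

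We store $Gx$ and an independent CountSketch of $x$, with $O(t^2)$ rows of $O(K^2)$ counters. The latter estimates a fixed entry of a fixed vector $v$ within $\|v\|/K$, except with probability exponentially small in the number of rows [CCF02].

Features have $\tilde O(w)$-bit names, and their values have a common denominator of $\tilde O(w)$ bits. So the seeds and the counters, scaled to integers, take $\tilde O(sw)$ bits. We keep the counters modulo a large enough $\tilde O(w)$-bit number, so intermediate values do not matter.

*The decoder.* We maintain $R=2^iK\tau$ and a vector $\tilde x$ with $\|x-\tilde x\|\le R/4$, starting from $\tilde x=0$ and a large integer $i$.

Let $\mathcal C$ consist of the top cells and all cells with $\tilde x_{C,0}\ge R/2$. Then $\mathcal C$ satisfies the hypothesis of the claim, and $\mathcal C\subseteq\mathcal C^*$. If $R>K\tau$, replace $\tilde x$ by a minimizer of $\|Gx-Gv\|$ over $v\in\mathcal M(\mathcal C)$. By (ii) and (10), its error is at most $R/8$. Halve $R$ and repeat.

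When $R=K\tau$, part (i) shows that only cells meeting $\mathcal P(\mathcal C)$ can have entries above $\tau$. On these $2^{O(t^2)}$ cells, estimate $x-\tilde x$ within $\tau$ from the CountSketch, which is independent of $\tilde x$, and add back $\tilde x$. Return zero on all other cells. ∎

### B.2 Estimating the Radii

We first check that Lemma 8 applies in both algorithms. Let $s$ be a uniform sign vector. By the Khintchine and Minkowski inequalities, $\sum_q\langle s,q-z_q\rangle^2$ has $L^t$ norm $O(t)\mathsf{OPT}$, so it is $O(t)\mathsf{OPT}$ w.h.p. Apply this to every row of $\Pi$ and $H$. W.h.p., in every view $y$, the numbers $e_q=\|y(q)-y(z_q)\|_\infty$ satisfy
$$\sum_qe_q^2=O(t^2k\theta).\tag{11}$$

Let $\sigma\le\theta$ and $\tau=\sigma^{\alpha/2}$. By (2), w.h.p.
$$X:=\sum_q\mathrm{cap}\big(e_q^2/(\sigma u_q)\big)=O(t^2k\theta/\sigma).$$
Let $A^*$ consist of the images of the optimal centers and of the at most $X$ points with $e_q^2\ge\sigma u_q$. Its cost in the sense of Lemma 8 is at most $X\tau$. Taking $\sigma=\theta$ covers Algorithm 1. For Algorithm 2, use all $B$ translates of each center, and translate each exceptional point as the algorithm does. Restricting to a subset of $Q$ only lowers the cost. So w.h.p. all decodings have error at most $\tau$.

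**Proof of Lemma 9.** Let $n_C$ be the number of $q\in Q$ with $y^0(q)\in C$, and put $\mu_C=g_C^2n_C/\theta$.

Consider one of the $O(t\log N)$ grids. At most $k4^t$ of its cells are within distance $g_C$ of a projected optimal center. By (11), its other cells have $\sum\mu_C=O(t^2k)$. Hence, over all grids,
$$\sum_C\min\{1,\mu_C\}\le5^t.\tag{12}$$

*Heavy cells have $\mu_C\ge1/100$.* A heavy cell has $x_{C,0}\ge\tau$ in every copy. This forces $\sum_{q:\,y^0(q)\in C}\mathrm{cap}(g_C^2/(\theta u_q))\ge1$ in every copy, which has probability at most $(5\mu_C)^t$ by (1). By (12), these probabilities sum to $O(4^{-t})$ over the cells with $\mu_C<1/100$. In particular, $r_p^2\ge\theta/(100n)$.

*Dense cells are heavy.* Suppose at least $c_8t\theta/g_C^2$ points have $\psi_C(y^0(q))=1$. By (12) there are at most $5^t$ such cells. Apply Lemma 3(b) with $\lambda=4t$. Except with probability $e^{-4t}$ per copy, one of these points has $u_q\le g_C^2/(16\theta)$, and then $x_{C,0}\ge3\tau$. So w.h.p. all these cells are heavy.

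To obtain (4), we may assume $\varrho\le2d\Delta$. Take a cell in which $y^0(p)$ is deep, with the smallest side that is at least $8t\varrho+\sqrt{c_8t\theta/m}$. This cell is heavy, so its side bounds $r_p$. Using (4) and (11), the argument of Lemma 4(a) gives $\sum_pr_p^2=O(t^4k\theta)$.

*Few radii are underestimated.* Fix $p\in Q$ and write $\rho=\rho_p$. Say that $q$ *lands near* $p$ if $\|\Pi(q-p)\|_\infty\le\rho/100$. If $r_p<\rho/100$, the heavy cell defining $r_p$ supplies at least $100\theta/\rho^2$ points that land near $p$. We bound the probability over $\Pi$ that so many points do.

By the Paley–Zygmund inequality, $\Pr[\|\Pi v\|_\infty<\|v\|/2]\le(13/16)^{t-1}$ for each $v$. Let $\mathcal E$ be the event that $\|\Pi(z-p)\|_\infty\ge\|z-p\|/2$ for all optimal centers $z$. It fails with probability $ke^{-\Omega(t)}$.

Fewer than $4\theta/\rho^2$ points lie within $\rho/2$ of $p$. Consider any other point $q$, and put $\delta=\|q-z_q\|$.

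- If $\delta\ge\rho/t$, then $q$ lands near $p$ with probability at most $(13/16)^{t-1}\le e^{-\Omega(t)}\delta^2/\rho^2$.
- If $\delta<\rho/t$, then $\|z_q-p\|\ge\rho/4$. On $\mathcal E$, landing near $p$ requires $\|\Pi(q-z_q)\|_\infty\ge\rho/10$. By Hoeffding's inequality, this has probability at most $2t\exp(-\rho^2/(200\delta^2))\le e^{-t}\delta^2/\rho^2$.

So the expected number of these points that land near $p$ while $\mathcal E$ holds is $e^{-\Omega(t)}\mathsf{OPT}/\rho^2$. By Markov's inequality, the probability that $100\theta/\rho^2$ points land near $p$ is $ke^{-\Omega(t)}$. Lemma 4(a) and a second use of Markov's inequality give the second part of (3). ∎

### B.3 Sampling over the Stream

Condition on the views and on Algorithm 1. This fixes the radii and the light cells.

**Proof of Lemma 10.** Fix a view. Write $q\in C$ when the image of $q\in Q$ lies in $C$, and define $\mu_C$ as before for this view.

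Let $C$ be light. By (4), $\mu_C\le1$ when $c_2$ is large. By the Lipschitz property of $r$, every $q\in C$ has $r_q\ge g_C$. Summing geometrically over side lengths,
$$\sum_{C\text{ light}}\mu_C=O(t)\sum_qr_q^2/\theta=\tilde O(k).$$

Put $\sigma_0=2^{-t}\sigma$ and $F=\{q\in Q:r_q^2\ge\sigma_0u_q\}$. Then $F\supseteq S^-$. By (2), w.h.p. $\sum_q\mathrm{cap}(r_q^2/(\sigma_0u_q))=\tilde O(kB2^t)$. This bounds $|F|$, so w.h.p. the labels on $F$ are distinct. Since $\alpha\ge5/2$, it also gives
$$\sum_{q\notin F}(r_q^2/u_q)^{\alpha/2}\le\tilde O(kB2^t)\,\sigma_0^{\alpha/2}\le\tilde O(kB)\,2^{-t/4}\tau\le\tau.$$
Thus the points outside $F$ together add at most $\tau$ to any feature of a light cell. This settles the light cells that contain no point of $F$.

For a light cell, let $Y_C=\sum_{q\in C}\mathrm{cap}(g_C^2/(\sigma u_q))$. By (1), $\mathbf EY_C\le5\mu_CB/10^4$. Lemma 3(a) with $\lambda=t$ gives $\Pr[Y_C\ge B/100]\le\mu_C10^{-t}$. So w.h.p. $Y_C<B/100$ for all light cells in all views.

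Now fix the priorities and labels, a label $l$, and a light cell $C$. The number $\sqrt N$ is a multiple of $g_C$ and is far larger than $g_C+d\Delta$. Hence $C+h(l)\sqrt Ne_1$ is a cell, and it receives exactly the channel's points $q\in C$ with $h(\ell(q))=h(l)$.

The terms of $Y_C$ that come from colliding labels other than $l$ have expected sum at most $1/100$ over $h$. With probability $0.99$ their sum is below $1$. Then none of these terms is capped, and the colliding points add less than $\tau$ to each feature of $C$.

There are $2^{O(t)}$ choices of a view, a label and a light cell meeting $F$. For large $c_5$, w.h.p. the above holds for a majority of the maps $h$ for all these choices. The median then errs by at most $\tau$ from collisions, $\tau$ from points outside $F$, and $\tau$ from decoding. ∎

**Proof of Lemma 11.** A home of $p$ has side $g\ge r_p/(4c_2t)$. For large $c_3$, every priority value $u\le m_p$ therefore satisfies
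$$\xi(u)g^\alpha\ge\frac12\Big(\frac{\theta}{16c_2^2t^2M}\Big)^{\alpha/2}\ge\frac{100\tau}\zeta.\tag{13}$$

(a) By Lemma 10, a channel fires only if it contains the point of $F$ with the given label. By (13), each $p\in S^-$ fires all of its channels. So the kept points are exactly $S^-$.

(b) If $p\in S^-$, then $(p,u_p)$ solves the search for the label $\ell(p)$. Conversely, let $(\hat p,\hat u)$ solve the search for some label, and put $\hat\xi=\xi(\hat u)$. By (13) and Lemma 10, this label belongs to a unique $p\in F$.

Fix a view, and let $C$ be a home of $\hat p$, with side $g$. Let $y$ and $y'$ be the images of $p$ and $\hat p$. On $C$, the vectors $\xi_p\phi(y)$ and $\hat\xi\phi(y')$ differ entrywise by at most $6\tau\le\epsilon\hat\xi g^\alpha/10$. Since $\psi_C(y')=1$,
$$\xi_p\psi_C(y)=(1\pm\epsilon/10)\hat\xi,\qquad\xi_p\psi_C(y)\,\bar y_i=(\bar y'_i\pm\epsilon/10)\hat\xi.$$
The first equation puts $y$ in $C$, and the two together give $\|y-y'\|_\infty\le\epsilon g/5$. As $y'$ is deep and $\epsilon\le1/(8t)$, we get $\psi_C(y)=1$. Hence $u_p=(1\pm\epsilon)\hat u$.

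This holds in all $d'$ views, with $g\le r_{\hat p}$. Therefore $r_p=(1\pm\epsilon)r_{\hat p}$ and
$$\|p-\hat p\|\le\|H(p-\hat p)\|_\infty\le\epsilon r_{\hat p}\le2\epsilon r_p.$$
It follows that $p\in S^+$, and that $\hat p$ has weight $(1\pm5\epsilon)/\min\{1,m_p\}$. Different labels give different points $p$. ∎

## C Missing Details in Section 5

Fix $i$. Apply the map $p\mapsto p/\lambda_i-ib^3e_1$ and divide all weights by $\mu_i$. Let $z_0$ be the image of $\lambda_{i-1}(i-1)b^3e_1$. For large $c$, the following facts hold.

1. The copies of each $x\in X_i$ have total weight $1$ and lie within $\sqrt d\,J/\lambda_0\le b^{-20}$ of $x$.
2. We have $\|z_0\|\ge b^3$. Each point of a lower layer is closer to $z_0$ than to the ball of radius $b^2$ about the origin.
3. Serving all lower layers from $z_0$ costs at most $b^{12}\mu_{i-1}\lambda_{i-1}^2/(\mu_i\lambda_i^2)=b^{-28}$.
4. The data has total weight at most $b^2$. Testing with remote centers shows that a coreset has total weight at most $2b^2$.

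Center sets with fewer than $k$ points are padded with remote centers.

**Proof of Lemma 12.** We use the construction of [HHLX26], with integer coordinates. We include the argument because the lower layers must cancel in it.

Let $\ell=\lceil7\log_2(1/\epsilon)\rceil$, let $\gamma>0$ be a small absolute constant, and put
$$D=\Big\lfloor\min\Big\{(k/3)^{1/4},\frac\gamma{\epsilon\ell^3}\Big\}\Big\rfloor,\qquad q=\Big\lfloor\Big(\frac\gamma{\epsilon\ell^3D}\Big)^2\Big\rfloor,\qquad m=\Big\lfloor\frac k{3\ell+3}\Big\rfloor.$$
All three are positive for large $c$. Greedily choose $x_1,\dots,x_q\in\{0,1\}^\ell$ so that any four or fewer are linearly independent modulo $2$. A *block* is a translate of
$$P=\{p_{a,j,s}=(De_a,\ e_j,\ x_s,\ 0):\ a\in[D^2],\ j\in[m],\ s\in[q]\}.$$
It uses $D^2+m+\ell+1\le k\le d$ coordinates. Let $X\subseteq[b]^d$ be a union of $D^2$ blocks at mutual distance at least $100D\ell^2$. Then $|X|=D^4mq=\tilde\Omega(\Gamma)$.

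Let $\omega(x)$ be the weight that the coreset places on layer-$i$ copies of $x$. Suppose $\omega$ vanishes on more than half of $X$. Then it vanishes on at least half of some block, and we work in that block's coordinates.

For $v\in\{0,1\}^\ell$ and signs $\sigma_{aj}$, define centers
$$z_{j,h}=\Big(\frac{(-1)^h}8\sum_a\sigma_{aj}e_a,\ \ De_j,\ \ Dhv,\ \ *\Big),\qquad j\in[m],\quad0\le h\le\ell.$$
The last coordinate is chosen so that $\|z_{j,h}\|^2=3D^2\ell^3+Dh^2$. Add $z_0$ and, for every other block, the translates of the $D^2$ points $(De_a,0,0,0)$. This makes at most $k$ centers, and the true cost is $O(D^2\ell^3|P|)$.

Write $h_s=\langle x_s,v\rangle$. For $p=p_{a,j,s}$,
$$\|p-z_{j',h}\|^2=\|p\|^2+3D^2\ell^3-Dh_s^2+D(h-h_s)^2-2D\,\mathbf 1_{j=j'}-\tfrac D4(-1)^h\sigma_{aj'}.$$
So the center nearest to $p$ is $z_{j,h_s}$, whatever the signs are.

Subtract the coreset's signed errors for $\sigma$ and $-\sigma$. The other blocks cancel exactly, and so do the lower layers, by fact 2. By facts 1 and 4, the difference has magnitude
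$$\frac D2\,\Big|\sum_{a,j}\sigma_{aj}\sum_s\big(\omega(p_{a,j,s})-1\big)(-1)^{h_s}\Big|\ \pm\ O(b^{-10}).$$

For uniform $v$, the signs $(-1)^{h_s}$ are $4$-wise independent. Suppose an inner sum has $z$ terms with $\omega=0$. By the fourth-moment method, its expected magnitude is at least $\sqrt{z/3}\ge z/\sqrt{3q}$. Choose $v$ to maximize the total magnitude of the inner sums, and let $\sigma$ match their signs. The difference is then
$$\Omega(D|P|/\sqrt q)=\Omega(\epsilon D^2\ell^3|P|/\gamma).$$
For an $\epsilon$-coreset it is $O(\epsilon D^2\ell^3|P|)$. This is a contradiction when $\gamma$ is small. ∎

**Proof of Lemma 13.** We use [ZTHH24, Theorem 1.3]. Let $n_0>k'\ge2$ and $b=\Omega(k'^{1/d}\sqrt d/\epsilon)$. The theorem states that encoding $n_0$-point subsets of $[b]^d$, so that all their $k'$-means costs can be recovered within $1\pm\epsilon$, requires
$$\Omega\big(k'd\log b+k'd\min\{\epsilon^{-2},\ d/\log d,\ n_0/k'\}\big)\text{ bits}.$$

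Take $k'=k-1$ and $n_0=kd$. Let $\mathcal F$ be a maximal family of $n_0$-point subsets of $[b]^d$ in which any two are *separated*: for some $k'$ centers, their costs differ by a factor greater than $1+10\epsilon$. By maximality, naming a member of $\mathcal F$ is an encoding with error $O(\epsilon)$. So $\log|\mathcal F|$ is as large as claimed.

A separating set $Z$ has a center within $b^2$ of the origin. Otherwise all points of $[b]^d$ would have the same cost within a factor $1+\epsilon$. Also $\mathrm{cost}(X_i,Z)\ge1/2$, since $n_0>k'$. By facts 1–3, the cost of $Z\cup\{z_0\}$ on the data is therefore $(1\pm\epsilon)\mathrm{cost}(X_i,Z)$.

Thus the coreset gives $\mathrm{cost}(X_i,Z)$ within a factor $(1\pm\epsilon)^2$ for every separating $Z$. Only one member of $\mathcal F$ is consistent with these values. ∎
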